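\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Brill--Noether classes of every rank in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the Brill--Noether number is $-2$, the curves of genus $g$ carrying a $\mathfrak g^r_d$ form a locus of codimension two in moduli. For every $r$, we compute the cohomology class of its closure, modulo the strata of curves with two components meeting twice. We deduce that, unlike Brill--Noether divisors, two such loci have proportional classes only when they are Serre dual.
\end{abstract}

\maketitle

The Brill--Noether theorem says that a general curve of genus $g$ has no $\mathfrak g^r_d$ when $\rho(g,r,d)=g-(r+1)(g-d+r)$ is negative. The curves that do have one then form a proper subvariety $\M^r_{g,d}$ of $\M_g$.

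For $\rho=-1$ one obtains divisors. Their classes in $\Mbar_g$ were computed by Harris and Mumford for pencils (\cite{HM}), and by Eisenbud and Harris for all $r$ (\cite{EH87}). The answer has a remarkable feature: up to a positive factor, it depends only on $g$.

For $\rho=-2$, the locus $\M^r_{g,d}$ has pure codimension two (\cite{EH89}, \cite{St}). Tarasca computed the class of its closure for $r=1$ by means of admissible covers (\cite{Ta}). For $r\geq2$, determinantal formulae can be evaluated one case at a time on $\M_g$ (\cite{Fa99a}), and they have been extended to compactified Jacobians (\cite{PRZ}). To our knowledge, no general formula for the closures has been given, and it has not been decided whether the classes in a fixed genus are again proportional.

In this paper, we treat all $r$ and settle the question of proportionality. Let $g\geq7$ and
\[
a=r+1\geq2,\qquad b=g-d+r\geq2,\qquad ab=g+2 .
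\]
As is customary for divisors, each component of $\M^r_{g,d}$ is weighted by the number of $\mathfrak g^r_d$'s on its general curve. More precisely, $[\Mbar^r_{g,d}]\in H^4(\Mbar_g)$ is the class of the closure of the push-forward of the virtual cycle of the space $\mathcal G^r_d$ of linear series.

We need some notation. On $\Mbar_{h,1}$ we have the classes $\lambda,\psi,\delta_0$, and for $1\leq k<h$ the class $\delta_k$ of curves with an unmarked tail of genus $k$. We set $\delta_h=-\psi$. Let $\iota_j\colon\Mbar_{j,1}\times\Mbar_{g-j,1}\to\Mbar_g$ be the gluing map, and write $[Y]_j=\iota_{j*}(1\otimes Y)$. Let $\xi$ be the push-forward of $\psi_1$ from $\Mbar_{g-1,2}$. For $1\leq i\leq(g-1)/2$, let $\theta_i$ be the class of the stratum of curves with components of genera $i$ and $g-1-i$ meeting twice.

Consider the vectors
\[
v_\lambda=(-1,10),\qquad v_0=(0,-1),\qquad v_j=\left(-\tbinom{j+1}{2},\,2j(j-2)\right)\quad(j\geq1).
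\]
Given $n=(n_1,n_2,n_3)$, let $M$ be the bilinear form with matrix $\left(\begin{smallmatrix}n_1&n_2\\ n_2&n_3\end{smallmatrix}\right)$, and put $M_{s,t}=M(v_s,v_t)$. Define
\begin{gather*}
Y_j=M_{j,\lambda}\lambda+M_{j,0}\delta_0+\frac12\sum_{k=1}^{g-j}M_{j,k}\delta_k\ \in H^2(\Mbar_{g-j,1}),\\
Q(n)=\frac12M_{\lambda,\lambda}\lambda^2+M_{\lambda,0}\lambda\delta_0+\frac12M_{0,0}\delta_0^2+\sum_{j=1}^{g-1}[Y_j]_j,\\
\Omega(n;x,y,z)=Q(n)+\phi_0\kappa_2+\sum_{j=1}^{g-1}\phi_j[\psi]_j+z\xi,
\end{gather*}
where $\phi_j=(g-2j)\big(x+j(g-j)y\big)$. The following two classes depend only on $g$:
\begin{align*}
A&=\Omega\left(n^A;\,-g-10,\,-10,\,\tfrac12g(g-2)\right),\\
B&=\Omega\left(n^B;\,g^2+14g+4,\,22(g-2),\,-\tfrac1{10}(6g^3-12g^2+7g+10)\right),
\end{align*}
where
\begin{align*}
n^A&=\big(16(g-3)(g-5),\,4g(g-5),\,g(g-2)\big),\\
n^B&=\big(16(g-5),\,-20(g-5),\,-17g-14\big).
\end{align*}
Finally, let $f$ be the number of standard Young tableaux on the $a\times b$ rectangle, and set
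\[
c=\frac{f\,(a^2-1)(b^2-1)\,(g-6)!}{576\,(g+1)!},\qquad R=(a^2-4)(b^2-4).
\]

\begin{thm}\label{main}
In $H^4(\Mbar_g)$, modulo the classes $\theta_i$, one has
\[
\left[\Mbar^r_{g,d}\right]=c\Big(\big(3(g+2)(g-2)(g-4)+(g-8)R\big)A+4R\,B\Big).
\]
\end{thm}

In particular, the formula is exact over curves of compact type and over irreducible curves. We do not determine the coefficients of the classes $\theta_i$, and none of the results below requires them.

The first consequence is that the proportionality found by Eisenbud and Harris fails in codimension two as completely as it can.

\begin{cor}\label{prop}
Two Brill--Noether loci of codimension two in genus $g$ have proportional classes, on $\Mbar_g$ or on $\M_g$, if and only if their pairs $(r,d)$ are equal or Serre dual.
\end{cor}

The smallest example is
\[
\left[\M^1_{10,5}\right]=57\lambda^2-5\kappa_2,\qquad \left[\M^2_{10,8}\right]=\frac{261}{2}\lambda^2+\frac{25}{2}\kappa_2 .
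\]
Still, although the dimension of $H^4(\Mbar_g)$ grows quadratically with $g$, two classes always suffice.

\begin{cor}\label{cone}
Modulo the classes $\theta_i$, the Brill--Noether classes of codimension two in genus $g$ lie in the cone spanned by the two for which $|a-b|$ is largest and smallest.
\end{cor}

\begin{cor}\label{ci}
The class $[\M^r_{g,d}]$ is not a polynomial in divisor classes. In particular, this cycle is not the intersection of two divisors of $\M_g$.
\end{cor}

The proof uses test surfaces, as in \cite{Fa89} and \cite{Ta}. However, the only linear series that we count are those on curves with two tails of genus $3$ (\S\ref{count}). Together with the vanishing established in \S\ref{tail}, this count gives the term $Q(n)$. The other coefficients come from surfaces on which the class has degree zero (\S\ref{coeff}). The corollaries are proved in \S\ref{compare}.

We work over $\mathbb C$, on moduli stacks, and with rational coefficients.

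\section{Attaching a tail}\label{tail}

Write $Z=[\Mbar^r_{g,d}]$. The {\it mixed parts} of a class $T\in H^4(\Mbar_g)$ are the K\"unneth components
\[
T_j\in H^2(\Mbar_{j,1})\otimes H^2(\Mbar_{g-j,1})
\]
of the pull-backs $\iota_j^*T$. In this section, we show that each $Z_j$ lies in a subspace of dimension at most four.

A stable curve is {\it treelike} if every node joining two distinct components is separating. The {\it adjusted Brill--Noether number} of a $\mathfrak g^r_d$ on a pointed curve of arithmetic genus $h$ is $\rho(h,r,d)$ minus the ramification weights at the marked points. We use three results of Eisenbud and Harris.

\begin{itemize}
\item[(L1)] A treelike curve in $\Mbar^r_{g,d}$ carries a generalized crude limit $\mathfrak g^r_d$. This consists of a torsion-free sheaf of rank one and degree $d$ with an $a$-dimensional space of sections on each component, with at least complementary vanishing at the separating nodes. The adjusted Brill--Noether numbers of these aspects sum to at most $-2$, with equality exactly when the series is refined (\cite{EH86}, \cite[\S1]{EH87}).
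\item[(L2)] Adjusted Brill--Noether numbers are non-negative on a general pointed curve, and on $\mathbb P^1$ with arbitrary distinct marked points (\cite{EH86}).
\item[(L3)] The curves in $\M_{h,1}$ having a $\mathfrak g^r_d$ with adjusted Brill--Noether number at most $-2$ form a locus of codimension at least two (\cite{EH89}).
\end{itemize}

Let $(F,V)$ be a $\mathfrak g^r_d$ on an integral nodal curve of arithmetic genus $h$, with vanishing orders $o_1>\dots>o_a$ at a smooth point $p$. Its {\it type} is the non-increasing sequence
\[
\mu_k=o_k+k-1+h-d .
\]
The adjusted Brill--Noether number is $h-\sum\mu_k$, and Riemann--Roch gives
\begin{equation}\label{type}
h^0(F(-o_kp))\geq k,\qquad h^1(F(-o_kp))\geq\mu_k .
\end{equation}
A special sheaf with a section lies between $\OO$ and $\omega$. Hence the positive entries of $\mu$ form a partition inside the $h\times h$ square, and $\mu_1=h$ forces $F=\OO(dp)$. For $h=1$ we obtain $\sum\mu_k\leq1$. For $h=2$ we obtain $\sum\mu_k\leq3$, and equality requires $h^0(\OO(2p))=2$.

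The classes $\lambda,\delta_0,\dots,\delta_h$ span $H^2(\Mbar_{h,1})$. They are independent for $h\geq3$. The only relations are $10\lambda=\delta_0+2\delta_1$ for $h=2$, and $\delta_0=12\lambda=12\psi$ for $h=1$ (\cite{AC}). Define two classes $W$ and $X$ by
\[
(W,X)=v_\lambda\lambda+\sum_{k=0}^hv_k\delta_k,
\]
and let $\Lambda_h$ be their span. This is the space spanned by the Weierstrass and Brill--Noether classes in \cite{EH89}. The classes $W$ and $X$ are compatible with the maps $\Mbar_{i,1}\to\Mbar_{h,1}$ that attach a fixed two-pointed curve.

\begin{prop}\label{vanish}
For $1\leq j\leq g-1$, we have $Z_j\in\Lambda_j\otimes\Lambda_{g-j}$.
\end{prop}

\begin{proof}
Consider the following complete one-parameter families of pointed curves.
\begin{enumerate}
\item A general pencil of plane cubics, marked at a base point. Here $\lambda=\psi=1$ and $\delta_0=12$.
\item The curves $y^2=x^6+\sum_{k=2}^6\alpha_kx^{6-k}$, where $\alpha_k$ is a general binary form of degree $k$, marked at one of the two points at infinity. Here $\lambda=3$, $\psi=1$ and $\delta_0=30$. All fibers are integral, and $h^0(\OO(2p))=1$.
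\item For $k\geq1$, the family over $\Mbar_{0,4}$ obtained by attaching general tails of genera $1,1,k$ at three of the markings.
\end{enumerate}
Take those of genus at most $j$, and map them to $\Mbar_{j,1}$ by attaching a general two-pointed curve if necessary. A class $c_\lambda\lambda+\sum c_k\delta_k$ has degree zero on all of them exactly when
\[
c_1=c_\lambda+12c_0,\qquad c_2=3c_\lambda+30c_0,\qquad c_{k+2}-2c_{k+1}+c_k=c_2-2c_1,
\]
for all indices up to $j$. A solution is determined by $c_\lambda$ and $c_0$, and the vectors $v_s$ satisfy these equations. Thus the classes in question form $\Lambda_j$.

Let $\gamma$ be one of these families. Let $P\subset\Mbar_{g-j,1}$ be the projection of the preimage of $\Mbar^r_{g,d}$ in $\gamma\times\Mbar_{g-j,1}$. The fibers of $\gamma$ are treelike, and all adjusted Brill--Noether numbers on their components are non-negative. By (L1) and (L3), the closed set $P$ meets $\M_{g-j,1}$ in codimension at least two. Every boundary divisor contains a treelike curve consisting of smooth rational components and nodal tails of arithmetic genus one. By (L1) and (L2), such a curve is not in $P$. So $P$ has codimension at least two.

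The pull-back of $Z$ is supported on $\gamma\times P$. It therefore comes from the second factor, and the contraction of $Z_j$ with $\gamma$ is zero. Hence $Z_j\in\Lambda_j\otimes H^2(\Mbar_{g-j,1})$. Exchanging the two factors concludes the proof.
\end{proof}

\section{Counting limit linear series}\label{count}

Let $s_\mu$ denote the Schur functions. For a symmetric function $s$ of degree $m$, let $\langle s\rangle$ be the coefficient of $s_{(b^a)}$ in $s\cdot s_1^{g+2-m}$. From now on, put
\[
n=\big(\langle s_{21}^2\rangle,\ \langle s_{21}s_{22}\rangle,\ \langle s_{22}^2\rangle\big).
\]

\begin{prop}\label{mixed}
For $1\leq j\leq g-1$, we have
\[
Z_j=n_1\,W\otimes W+n_2\,(W\otimes X+X\otimes W)+n_3\,X\otimes X .
\]
\end{prop}

We will need the local structure of the space of limit linear series (\cite[Theorem 3.3]{EH86}, \cite{Os06}, \cite{LO}). Suppose that a curve of compact type has finitely many limit $\mathfrak g^r_d$'s, all of them refined. Then the limit series form a finite scheme $G$ over a small versal deformation. Since $\rho=-2$, the scheme $G$ is locally cut out by $m+2$ equations in a scheme that is smooth of relative dimension $m$. Over smooth curves, $G$ is $\mathcal G^r_d$. Where all nodes persist, it is the union of the products of the schemes of aspects with complementary vanishing.

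\begin{proof}
Let $U\subset\M_{3,1}$ be the complement of the hyperflexes and of the Weierstrass points of hyperelliptic curves. These two loci have codimension two, so $W=6\psi-\lambda$ and $X=10\lambda-6\psi$ are independent in $H^2(U)$. The Weierstrass divisor has class $W$, and the hyperelliptic divisor has class $9\lambda=W+X$.

We first list the types that occur on a curve $(C,p)\in U$, using (\ref{type}). If $\mu\supset(3,2)$, then $h^0(\OO(2p))=2$. If $\mu\supset(3,1,1)$, then $h^0(\OO(4p))=3$. Both are excluded on $U$. Serre duality transposes partitions, so $\mu\supset(2,2,1)$ is excluded too. Hence the positive entries of $\mu$ sum to at most $4$.

Let $\mu$ be a partition of $4$ with at most $a$ parts, and let $D_\mu\to U$ be the scheme of series of type at least $\mu$. The bound above applies to every linear series on $C$, so $h^0(F(-o_kp))=k$ for all $k$. Thus $V$ is determined by $F$, and $D_\mu$ is the determinantal scheme defined by (\ref{type}). There are three non-empty cases.

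For $\mu=(3,1)$, the first condition cuts out the section $F=\OO(dp)$ of the relative Picard scheme. The second is then the Wronskian condition $h^0(\OO(3p))\geq2$. So $D_{31}$ is the reduced Weierstrass divisor. By duality, so is $D_{211}$. Finally, $D_{22}$ is the pull-back of $\mathcal G^1_2$. This space is smooth (\cite[Chapter XXI]{ACG}), and it is unramified over $\M_3$ because the Petri map of the hyperelliptic pencil is surjective. So $D_{22}$ is the reduced hyperelliptic divisor.

Now map $U\times U$ to $\Mbar_g$ by attaching the two curves to a general two-pointed curve $C'$ of genus $g-6$. Each tail has adjusted Brill--Noether numbers at least $-1$. By (L1) and (L2), every limit $\mathfrak g^r_d$ is refined, its types $\mu,\nu$ on the tails are partitions of $4$, and its aspect on $C'$ has adjusted Brill--Noether number zero.

Let $\alpha,\beta$ be the resulting ramification sequences on $C'$. The aspects on $C'$ form a finite scheme of length $\sigma_\alpha\sigma_\beta\sigma_{1^r}^{\,g-6}$, computed on $\mathrm{Gr}(a,d+1)$ (\cite{EH86}, \cite{Os03}). As highest weights for $\mathrm{SL}_a$, the sequences $\alpha$, $\beta$, $1^r$ are dual to $\mu$, $\nu$, $(1)$. The Schubert number is the dimension of the space of invariants in the corresponding tensor product, so it equals $\langle s_\mu s_\nu\rangle$.

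The restriction of $G$ to $U\times U$ thus has the expected dimension. It follows that, nearby, $G$ and its restrictions to the boundary divisors are local complete intersections of the expected dimension. Hence $G$ has no component over the boundary, its push-forward is the cycle $Z$, and its fundamental cycle commutes with restriction to $U\times U$. The pull-back of $Z$ is therefore $\sum\langle s_\mu s_\nu\rangle\,[D_\mu]\otimes[D_\nu]$. Since
\[
W(s_{31}+s_{211})+(W+X)s_{22}=W\,s_{21}s_1+X\,s_{22},
\]
this is the expression in the statement. (For $a=2$, the terms involving $s_{211}$ contribute zero.)

The pull-back does not depend on the point of the connected space $\Mbar_{g-6,2}$ chosen as middle curve. For $3\leq j\leq g-3$, it is thus the restriction of $Z_j$. As $\Lambda_j\otimes\Lambda_{g-j}$ injects into $H^4(U\times U)$, Proposition \ref{vanish} gives the statement in this range. The case $j=2$ follows because $Z_2$ and $Z_3$ agree on $\Mbar_{2,1}\times\Mbar_{g-3,1}$, and $\Lambda_{g-2}\to\Lambda_{g-3}$ is injective. For $j=1$ both sides vanish, since $\Lambda_1=0$. The remaining cases are symmetric.
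\end{proof}

\begin{prop}\label{numbers}
We have $n=c\big(3(g+2)(g-2)(g-4)+(g-8)R\big)n^A+4cR\,n^B$.
\end{prop}

\begin{proof}
Let $q_i=(a+i)(b-i)$. For a partition $\kappa$ of $m$ with hook product $H_\kappa$, the number $\langle s_\kappa\rangle$ counts standard tableaux on the complement of $\kappa$ in the rectangle. The hook length formula gives (see \cite{Sta})
\[
\langle s_\kappa\rangle=\frac{f\,(g+2-m)!}{(g+2)!\,H_\kappa}\prod_{(i,j)\in\kappa}q_{j-i}.
\]
Let $\tau(s)$ be the sum of $s$ and its transpose. By the Littlewood--Richardson rule,
\begin{gather*}
s_{21}^2=\tau(s_{42}+s_{411}+s_{33}+s_{321}),\\
s_{21}s_{22}=\tau(s_{43}+s_{421}+s_{331}),\qquad s_{22}^2=\tau(s_{44}+s_{431}+s_{422}).
\end{gather*}
Transposition exchanges $q_i$ and $q_{-i}$. Also, $q_0=g+2$, $q_1q_{-1}=(a^2-1)(b^2-1)$ and $q_2q_{-2}=R$. Using $4(a-b)^2=(g-2)^2-R$, we find
\begin{align*}
n_1&=576c\,(g-4)(g-5)\,\tau\Big(\frac{q_0q_2q_3}{80}+\frac{Rq_3}{72}+\frac{q_0q_1q_2}{144}+\frac{Rq_0}{45}\Big)\\
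&=16c\,(g-4)(g-5)\big(3(g+2)(g-2)(g-3)+(g-7)R\big),\\
n_2&=576c\,(g+2)(g-5)\,\tau\Big(\frac{q_1q_2q_3}{360}+\frac{Rq_3}{144}+\frac{Rq_1}{240}\Big)\\
&=4c\,(g+2)(g-5)\big(3g(g-2)(g-4)+(g-10)R\big),\\
n_3&=576c\,(g+2)\,\tau\Big(\frac{q_1q_2^2q_3}{2880}+\frac{Rq_1q_3}{576}+\frac{Rq_{-1}q_3}{720}\Big)\\
&=c\,(g+2)\big(3g(g-2)^2(g-4)+(g+2)(g-14)R\big).
\end{align*}
These are the three coordinates of the stated vector.
\end{proof}

\section{Determining the coefficients}\label{coeff}

The group $H^4(\Mbar_g)$ is tautological (\cite{Ed} for $g\geq12$, \cite{CLP} in general). Using $\kappa_1=12\lambda-\delta$ and the self-intersection formula for $\delta_0$, we see that it is spanned by
\begin{equation}\label{gens}
\kappa_2,\quad \xi,\quad \theta_i,\quad \lambda^2,\quad \lambda\delta_0,\quad \delta_0^2,\quad [\lambda]_j,\quad [\delta_k]_j\quad(0\leq k\leq g-j).
\end{equation}
Note that $[\delta_k]_j=[\delta_j]_k$ when $j,k\geq1$ and $j+k<g$.

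\subsection{Mixed parts}

\begin{prop}\label{additive}
Modulo the classes $\theta_i$, we have
\[
Z=Q(n)+\phi_0\kappa_2+\sum_{j=1}^{g-1}\phi_j[\psi]_j+z\xi
\]
for some rational numbers $\phi_0,\dots,\phi_{g-1},z$ with $\phi_{g-j}=-\phi_j$ for $1\leq j\leq g-1$.
\end{prop}

\begin{proof}
On $\Mbar_{h,1}$, set $u_\lambda=\lambda$, $u_k=\delta_k$ for $0\leq k\leq h$, and $u_k=0$ for $k>h$. Let $e_{s,t}=u_s\otimes u_t+u_t\otimes u_s$.

The pull-backs of $\kappa_2$, $\xi$ and $\theta_i$ are sums of classes coming from a single factor, so their mixed parts vanish. Those of $\lambda^2$, $\lambda\delta_0$ and $\delta_0^2$ are $e_{\lambda,\lambda}$, $e_{\lambda,0}$ and $e_{0,0}$. The pull-back of $[u_s]_j$ is a sum over the nodes that cut off a subcurve of genus $j$. A node gives a mixed term only if this subcurve lies in one of the two glued curves. The term is then $u_j$ on that factor times $u_s$ on the other. The convention $\delta_h=-\psi$ accounts for the gluing node. So the mixed parts of $[u_s]_j$ are $e_{j,s}$.

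It follows that $Q(n)$ has mixed parts $\sum M_{s,t}\,u_s\otimes u_t$. By Proposition \ref{mixed}, those of $T=Z-Q(n)$ vanish.

Express $T$ in terms of (\ref{gens}). By the relations in genus $1$ and $2$, we may avoid $[\lambda]_{g-1}$, $[\delta_0]_{g-1}$ and $[\lambda]_{g-2}$. Let $m_{s,t}$ be the total coefficient of the generators with mixed parts $e_{s,t}$. The equations $T_i=0$ for $3\leq i\leq g-3$ give $m_{s,t}=0$, unless one index is $g-2$ or $g-1$. Then $T_2=0$ gives $m_{s,g-2}=0$ for $s=0,1,2$, and $T_1=0$ gives $m_{1,g-1}=0$.

Each $e_{s,t}$ comes from a single class in (\ref{gens}), except that $e_{j,g-j}$ comes from both $-[\psi]_j$ and $-[\psi]_{g-j}$. The statement follows.
\end{proof}

\subsection{Test surfaces}\label{test}
In each of the next three computations, both $Z$ and the classes $\theta_i$ have degree zero.

\medskip
(1) Attach general tails of positive genera $g_1,\dots,g_5$, with sum $g$, to the curves in $\Mbar_{0,5}$. This surface consists of curves of compact type. It misses $\Mbar^r_{g,d}$ by (L1) and (L2).

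For $I\subset\{1,\dots,5\}$, let $g_I=\sum_{i\in I}g_i$. On $\Mbar_{0,5}$ we have $\kappa_2=\psi_i^2=1$ and $\psi_i\psi_j=2$ for $i\neq j$. Hence $\sum\phi_j[\psi]_j$ has degree
\[
L(\phi)=\sum_{|I|=2}\phi_{g_I}-\sum_{|I|=1}\phi_{g_I},
\]
and $Q(n)$ has degree
\[
\sum_{\{I,J\}}\epsilon_{IJ}\,M_{g_I,g_J}-\frac12L(j\mapsto M_{j,g-j}).
\]
Here $I$ and $J$ are disjoint, and $\epsilon_{IJ}=2,-1,1$ when their sizes are $(1,1)$, $(1,2)$, $(2,2)$.

The function $M_{j,k}$ is a combination of $jk$, $jk(j+k)$ and $j^2k^2$. For these three functions, the sum and the term $\frac12L$ are both equal to
\[
2E_2,\qquad 2gE_2,\qquad 2E_2^2-2gE_3+8E_4,
\]
respectively, where the $E_i$ are the elementary symmetric functions of $g_1,\dots,g_5$. So $Q(n)$ has degree zero, and $\phi_0+L(\phi)=0$.

For the genera $(1,1,1,j,g-3-j)$, with $1\leq j\leq g-4$, this reads
\[
\phi_{j+3}-3\phi_{j+2}+3\phi_{j+1}-\phi_j=\phi_3-3\phi_2+3\phi_1-\phi_0 .
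\]
Thus $\phi_0,\dots,\phi_{g-1}$ are the values of a polynomial of degree at most three, which is odd under $j\mapsto g-j$. We conclude that, modulo the $\theta_i$,
\[
Z=\Omega(n;x,y,z)\quad\text{for some }x,y,z .
\]

\medskip
(2) Let $\chi\colon\Mbar_{2,1}\to\Mbar_g$ attach a general tail of genus $g-2$, as in \cite{EH87}. We claim that no treelike $(C,p)$ maps to $\Mbar^r_{g,d}$. This follows from \S\ref{tail} if $C$ is integral, or if $p$ lies on a rational component with two tails.

Otherwise $C=C_1\cup_qC_2$, where both components have arithmetic genus one and $p\in C_2$. Given a limit series, let $o_k$ be its orders at $q$ on $C_1$, and $o'_k$ its orders at $p$ on $C_2$. We have $o_k\leq d-k$ for $k\geq2$. By a dimension count, some section on $C_2$ vanishes on $(d-o_k)q+o'_kp$. So $o'_k\leq o_k$, and equality forces the sheaf to be $\OO((d-o_k)q+o_kp)$. Put $\mu_k=o'_k+k+1-d$. Then $\mu_1\leq2$ and $\mu_2\leq1$. If $\mu_3=1$, equality holds for $k=2,3$, which gives the contradiction $p\sim q$. Hence $\sum\mu_k\leq3$. The aspect on the general tail then has negative adjusted Brill--Noether number, against (L2). This proves the claim.

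The only surface of non-treelike curves in $\Mbar_{2,1}$ is the one where $p$ lies on a rational component meeting a curve of genus one twice. Both $\psi$ and $\lambda^2$ vanish on it. Hence $\chi^*Z$ and $\chi^*\theta_i$ are orthogonal to $\lambda^2$ and $\psi^2$.

We now compute the pull-back. On the divisor $\Mbar_{1,1}\times\Mbar_{1,2}$ of class $\delta_1$, write $\lambda=\lambda'+\lambda''$, and let $\sigma=\delta_1(\psi-\lambda')$. On $\Mbar_{2,1}$ we have
\[
v_\lambda\lambda+v_0\delta_0=-v_1\delta_1+\tfrac13v_2(\lambda+\delta_1),\qquad\delta_1(\lambda+\delta_1)=0 .
\]
So the first three terms of $Q(n)$ pull back to $-\frac12M_{1,1}\lambda\delta_1+\frac1{18}M_{2,2}\lambda(\lambda+\delta_1)$. The other non-zero terms are
\begin{align*}
\chi^*[Y_1]_1&=\tfrac12\delta_1\big(M_{1,1}(\lambda''+\psi)-(M_{1,g-2}+M_{1,g-1})\psi\big),\\
\chi^*[Y_{g-2}]_{g-2}&=\tfrac12M_{1,g-2}\,\psi\delta_1+M_{2,g-2}\big(\tfrac12\psi^2-\tfrac13\psi(\lambda+\delta_1)\big),\\
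\chi^*[Y_{g-1}]_{g-1}&=\tfrac12M_{1,g-1}\,\delta_1\lambda' .
\end{align*}
With $\Phi=\phi_1+\frac12(M_{1,1}-M_{1,g-1})$, we obtain
\begin{multline*}
\chi^*\Omega(n;x,y,z)=\phi_0\kappa_2+\Phi\sigma+\phi_2\psi^2+z\,\chi^*\xi\\
+\tfrac1{18}M_{2,2}\lambda(\lambda+\delta_1)+M_{2,g-2}\big(\tfrac12\psi^2-\tfrac13\psi(\lambda+\delta_1)\big).
\end{multline*}
The standard intersection numbers on $\Mbar_{2,1}$ (see \cite{Fa99b}), multiplied by $5760$, are
\[
\begin{array}{c|cccccc}
&\kappa_2&\sigma&\psi^2&\chi^*\xi&\lambda(\lambda+\delta_1)&\psi(\lambda+\delta_1)\\ \hline
\lambda^2&14&20&14&0&0&24\\
\psi^2&29&-10&5&480&24&12
\end{array}
\]
This yields two relations:
\begin{align}
14\phi_0+20\Phi+14\phi_2&=M_{2,g-2},\label{I}\\
29\phi_0-10\Phi+5\phi_2+480z&=\tfrac32M_{2,g-2}-\tfrac43M_{2,2}.\label{II}
\end{align}

\medskip
(3) The last surface is a two-dimensional version of the pencils used in \cite{FP}. Let $S$ be a K3 surface whose Picard group is generated by an ample class $H$ with $H^2=2g-2$, and take a general net in $|H|$. All its members are integral. Since $H$ is $2$-very ample (\cite{Kn}), the singular members are nodal or have a single cusp (\cite[Proposition 2.1]{KST}), and the net induces a versal deformation of each cusp. Stable reduction replaces the cusps by elliptic tails, so all stable fibers are treelike.

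Suppose that one of them lies in $\Mbar^r_{g,d}$. Then the corresponding member of the net carries a torsion-free sheaf $F$ of rank one and degree $d$ with $h^0(F)\geq a$. In the nodal case this is (L1). In the cuspidal case, the aspect on the normalization has vanishing orders at least $0,2,3,\dots,a$ over the cusp. Its sections therefore lie in a subsheaf $F$ of colength one of the direct image. But $h^0(F)h^1(F)\leq g$ for every such sheaf on a member of $|H|$, by Lazarsfeld's theorem (\cite{La}; see \cite{Ba} for singular curves). Since $ab>g$, the surface misses $\Mbar^r_{g,d}$.

Let $\ell$ be the class of a line in the net. The total space has class $\omega=H+\ell$ in $S\times\mathbb P^2$, and $\omega$ restricts to the relative dualizing class. So the Hodge bundle has degree $g+1$, and $\omega^4=12(g-1)$. The singular points of the fibers form a curve $D$, cut out on the total space by a section of $\Omega^1_S\otimes\omega$. Hence $\ell\cdot D=6g+18$ and $\omega\cdot D=12(g+1)$. The cusps are the zeros on $D$ of the Hessian, a section of $\omega^{\otimes2}$. There are thus $24(g+1)$ of them.

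Near a cusp the family is $y^2=x^3+\alpha x+\beta$. Stable reduction is given by the weighted blow-up
\[
(x,y,\alpha,\beta)=(t^2x',t^3y',t^4\alpha',t^6\beta'),
\]
which inserts a copy of $\Mbar_{1,1}$ in the base. Let $E$ be the sum of these copies. Then
\[
\lambda=(g+1)\ell-E,\qquad\delta_0=(6g+18)\ell-12E,\qquad\delta_1=E,\qquad E^2=-(g+1).
\]
Let $\mathcal T$ be the surface swept out by the elliptic tails. The dualizing class of the stable family is $\omega-\mathcal T$, and $\omega$ is trivial on $\mathcal T$. So each cusp contributes $\int_{\Mbar_{1,2}}\psi^2=1/24$ to $\mathcal T^3$, and
\[
\kappa_2=12(g-1)-(g+1)=11g-13 .
\]
Next, $-\xi$ is the degree on $D$ of the line bundle of smoothings of the node. Away from the cusps this bundle is $\omega|_D$. At a cusp the equation is divided by $t^6$, while $D$ has the local parameter $x=t^2x'$. Each cusp thus lowers the degree by $3$, and
\[
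\xi=-12(g+1)+3\cdot24(g+1)=60(g+1).
\]

Put $w=(g+1)v_\lambda+(6g+18)v_0=(-g-1,\,4g-8)$. The first three terms of $Q(n)$ have total degree $\frac12M(w,w)-\frac12(g+1)M_{1,1}$. Along each component of $E$ only the elliptic tail varies. So $[Y_{g-1}]_{g-1}$ has degree $\frac12(g+1)M_{1,g-1}$, the class $[\psi]_{g-1}$ has degree $g+1$, and the terms with $j\neq g-1$ vanish. We obtain
\begin{equation}\label{III}
(11g-13)\phi_0-(g+1)\Phi+60(g+1)z=-\tfrac12M(w,w).
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Equations (\ref{I}), (\ref{II}) and (\ref{III}) are homogeneous and linear in $(n,x,y,z)$. Take $8$ times (\ref{III}) minus $g+1$ times (\ref{II}) to eliminate $z$. In (\ref{I}) and in this new equation, the coefficients of $x$ and $y$ form the matrix
\[
(g-2)\begin{pmatrix}48&48g-132\\ 8(7g-1)&(g+1)(38-8g)\end{pmatrix}.
\]
Its determinant is $-192(g-2)^2(4g^2-12g-1)\neq0$. Hence $n$ determines $x,y,z$ linearly.

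For $n^A$ and $n^B$, the required values of $M$ are
\[
\begin{array}{c|cc}
&n^A&n^B\\ \hline
M_{1,1}-M_{1,g-1}&60(g-2)^2&-12(g-2)(8g^2-26g+29)\\
M_{2,2}&144(g-3)(g-5)&144(g-5)\\
M_{2,g-2}&72(g-2)(g-5)&72(g-2)(g-5)(2g-7)\\
M(w,w)&48(2g^2-2g+5)&-48(2g^3+3g^2-3g-13)
\end{array}
\]
Substitution shows that the parameters defining $A$ and $B$ satisfy the three equations. The theorem now follows from Proposition \ref{numbers}. \hfill$\Box$

\subsection{Test}
For pencils we have $R=0$ and $g=2k$, so $Z$ is a multiple of $A$ modulo the $\theta_i$. On $\M_g$, where $\kappa_1=12\lambda$,
\[
6A=(3k^2+3k+5)\kappa_1^2-24k(k+5)\kappa_2 .
\]
These are the coefficients found in \cite{Ta} by counting admissible covers. That computation was not used above.

\section{Comparing the classes}\label{compare}

For $g\geq7$, the classes $\lambda^2$ and $\kappa_2$ are independent in $H^4(\M_g)$ (\cite{Mi}, \cite{Bo}). The restrictions of $A$ and $B$ to $\M_g$ are
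\begin{align*}
A&=6(3g^2+6g+20)\lambda^2-g(g+10)\kappa_2,\\
B&=-6(107g+290)\lambda^2+g(g^2+14g+4)\kappa_2 .
\end{align*}

\begin{proof}[Proof of Corollary \ref{prop}]
The determinant of these four coefficients is
\[
18g(g-5)(g^3+21g^2+108g+188)\neq0 .
\]
So $A$ and $B$ are independent on $\M_g$. By Theorem \ref{main}, modulo the $\theta_i$,
\begin{equation}\label{line}
c^{-1}Z=3(g+2)(g-2)(g-4)\,A+R\,\big((g-8)A+4B\big).
\end{equation}
Hence two proportional classes have the same value of $R$. Since $ab=g+2$ and $R=(g-2)^2-4(a-b)^2$, this value determines the set $\{a,b\}$. Conversely, exchanging $a$ and $b$ is Serre duality, which does not change the cycle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cone}]
The constant $c$ is positive. The right-hand side of (\ref{line}) is an affine function of $R$, and $R$ decreases as $|a-b|$ increases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ci}]
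The group $H^2(\M_g)$ is generated by $\lambda$, so it suffices to show that the coefficient of $\kappa_2$ is non-zero. By (\ref{line}), this coefficient is
\[
12c\,g(g+2)\big(2(g-2)(g+1)-(g+16)(a-b)^2\big).
\]
If it vanishes, then $m=g+16\geq23$ satisfies $(a-b)^2=2m-66+540/m$. As $m$ runs over the divisors of $540$ that are at least $23$, the right-hand side takes the values
\[
8,\ 12,\ 21,\ 36,\ 52,\ 63,\ 120,\ 155,\ 208,\ 297,\ 476,\ 1015 .
\]
The only square is $36$, which occurs for $g=29$. But then $g+2$ is prime, against $a,b\geq2$.
\end{proof}

\end{document}
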